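# A short proof that optimal leaf roots beyond 3-leaf powers can be computed in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ceban and Rosenke proved that an optimal leaf root can be computed in linear time for every chordal graph that excludes two of the bull, the dart and the gem. Their proof relies on the Le–Rosenke algorithm for chordal cographs and on several other results about leaf powers and proper interval graphs. We give a short proof that uses none of these results. One inequality for distances in trees gives all the nontrivial lower bounds, and explicit constructions match them. The Le–Rosenke theorem follows as a special case.

## 1. Introduction

For an integer $k\ge2$, a *$k$-leaf root* of a graph $G$ is a tree with leaf set $V(G)$ in which two distinct leaves are at distance at most $k$ exactly when they are adjacent in $G$ [13]. It is *optimal* if $k$ is as small as possible. As in [3, 11], trees are output in compressed form: a path whose inner nodes have degree two may be stored as one edge with an integer length.

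The *bull* is a four-vertex path plus a vertex adjacent to exactly its two middle vertices. The *gem* is a four-vertex path plus a vertex adjacent to all four. The *dart* consists of a three-vertex path, an isolated vertex, and a fifth vertex adjacent to these four. "$H$-free" refers to induced subgraphs.

**Theorem 1** (Ceban and Rosenke [3]). *Let $G$ be a chordal graph with $n$ vertices and $m$ edges. If $G$ is (bull, gem)-free, (bull, dart)-free or (dart, gem)-free, then an optimal leaf root of $G$ can be computed in $O(n+m)$ time.*

### Previous work

Computing optimal leaf roots is NP-hard in general [5]. Le and Rosenke gave a linear-time algorithm for chordal cographs in a 32-page paper [11]. Theorem 1 extends their result. To our knowledge, its only previous proof is the one in [3], which runs as follows.

* For (bull, gem)-free graphs, a decomposition theorem for bull-free chordal graphs reduces the problem to [11].
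* For (bull, dart)-free graphs, the same decomposition and Wegner's characterization of proper interval graphs lead, after an analysis of proper interval orderings, to trees and powers of paths. Optimality comes from a lower bound of Wagner and Brandstädt [16].
* For (dart, gem)-free graphs, the proof invokes their known structure and the linear-time algorithms for 3- and 4-leaf powers.

### What is new

Our contribution is a simpler, self-contained proof of Theorem 1. There are three main simplifications.

1. **One lower bound.** Lemma 3 takes a few lines and holds for all graphs. It replaces both the optimality proof of [11] and the bound quoted from [16].
2. **One integer per vertex.** A single recurrence and a single construction (Proposition 6) replace the algorithm of [11]. We do not track radii, centres or leaf distances of intermediate trees, and we never extend a root to a larger $k$.
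3. **A direct structural argument.** Lemma 2 uses neither the general bull-free decomposition nor proper interval graphs. It shows directly that a connected twin-free (bull, dart)-free chordal graph is a tree or is covered by two cliques.

Apart from textbook properties of blocks, we use only the following routines.

* Every nonempty chordal graph has a *simplicial* vertex, one whose neighbours form a clique [4]. One can be found in linear time [14].
* Components, blocks and bridges can be found in linear time [15].
* Vertices can be grouped by equal closed neighbourhoods in linear time, by radix sorting their adjacency lists [1].

### Ideas taken from earlier work

The models of Section 2 are essentially the Steiner roots of [12], and inequality (1) is the classical four-point condition [2]. Treating the two parities of $k$ separately, and hanging a universal vertex at the centre of a tree, are ideas from [11]. The description of chordal cographs by rooted forests goes back to Wolk [17].

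Type C below is a reformulation of the (bull, gem)-free structure in [3]. Case 2 of Lemma 2 streamlines an argument from that paper, and the final gluing step of Proposition 6 is also taken from it. The results for (dart, gem)-free graphs are known [6, 9], and we reprove them. Two-clique structures like the one in Case 3 appear for (claw, bull)-free graphs in [7, 8].

## 2. Models

Write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. Distinct vertices $u,v$ are *twins* if $N[u]=N[v]$. Write
$$u\prec v\quad\text{if}\quad N[u]\subsetneq N[v].$$
This is a strict partial order, and comparable vertices are adjacent.

Let $D\ge0$ be an integer. A *$D$-model* of $G$ places the vertices of $G$ at nodes of a tree, not necessarily injectively, so that distinct vertices $u,v$ are adjacent exactly when their distance $d(u,v)$ in the tree is at most $D$.

Theorem 1 is trivial for $n\le2$. For $n\ge3$, **$G$ has a $k$-leaf root if and only if it has a $(k-2)$-model.** Given a root, move each vertex to the neighbour of its leaf. Given a model, attach a new leaf for each vertex at its node, and keep the smallest subtree containing the new leaves.

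A model restricts to every induced subgraph. Conversely, a deleted twin can be put back at the node of its partner, and $D$-models of the components can be joined by paths of length $D+1$. It therefore suffices to determine which values of $D$ are possible for connected twin-free graphs. Two vertices at the same node are twins, so every model of a twin-free graph is injective.

## 3. Three types of graphs

Let $uv$ be an edge of a chordal graph $G$. If $a\in N[u]\setminus N[v]$ and $b\in N[v]\setminus N[u]$, then $a,u,v,b$ is an induced path, since an edge $ab$ would close an induced 4-cycle. In a twin-free graph, such $a$ and $b$ exist whenever $u$ and $v$ are incomparable. We use the absence of bulls and darts in the following forms.

**(Bull)** If $G$ is bull-free, then for any such $a$ and $b$, every common neighbour of $u$ and $v$ is adjacent to $a$ or $b$.

**(Dart)** If $G$ is dart-free, then every connected subset of $N(u)\setminus N[v]$ is a clique. Indeed, an induced three-vertex path in this set would form a dart with $u$ and $v$.

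**Lemma 2.** *Let $G$ be a connected twin-free graph satisfying the hypothesis of Theorem 1. Then $G$ has at least one of the following types.*

* **A.** *$G$ contains a triangle, and every block is a clique.*
* **B.** *For every simplicial vertex $s$, the set $V(G)\setminus N[s]$ is a clique.*
* **C.** *Every edge with incomparable ends is a bridge.*

*Proof.* Trees have type C, so assume that $G$ has a cycle. By chordality it has a triangle.

**Case 1: $G$ is (dart, gem)-free.** Suppose that adjacent vertices $u,v$ have nonadjacent common neighbours $a,b$. As $u,v$ are not twins, we may assume there is $y\in N[u]\setminus N[v]$. According as $y$ is adjacent to none, one or both of $a,b$, we get a dart, a gem or an induced 4-cycle. So no such $u,v,a,b$ exist.

It follows by induction on length that every cycle spans a clique. Indeed, a cycle of length at least four has a chord $uv$, which splits it into two shorter cycles. These span cliques, so the remaining vertices of the cycle are common neighbours of $u$ and $v$, and hence are pairwise adjacent. Any two vertices of a 2-connected block lie on a common cycle, so $G$ has type A.

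**Case 2: $G$ is (bull, gem)-free.** Suppose that an edge $uv$ is not a bridge and has incomparable ends, and take an induced path $a,u,v,b$. A shortest cycle through $uv$ has no chord, so it is a triangle $uvx$. The vertex $x$ is adjacent to exactly one of $a,b$, as otherwise we have a bull or a gem. By symmetry, say it is adjacent to $a$.

Now $u$ and $x$ play symmetric roles: both are adjacent to $a$ and $v$, and not to $b$. They are not twins, so we may assume there is $y\in N[u]\setminus N[x]$.

If $y$ is adjacent to $v$, then $a,x,v,y$ is a path in $N(u)$ whose only possible chord is $ay$. This gives a gem or an induced 4-cycle. If $y$ is not adjacent to $v$, then the path $y,u,v,b$ and the common neighbour $x$ contradict (Bull). Hence $G$ has type C.

**Case 3: $G$ is (bull, dart)-free.** First, every edge lies in a triangle. Otherwise, by connectivity, there is a triangle $vuu'$ and an edge $vx$ in no triangle. Then $x$ has no neighbour in $N(v)$. We may assume there is $y\in N[u]\setminus N[u']$. If $y$ is adjacent to $v$, then $\{y,u,u'\}\subseteq N(v)\setminus N[x]$ contradicts (Dart). If not, the path $y,u,v,x$ and the common neighbour $u'$ contradict (Bull).

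Now let $s$ be simplicial and put $K=N[s]$. By the preceding paragraph, $|K|\ge3$. We have $s\prec u$ for all $u\in N(s)$. Moreover, any two vertices $u,v\in N(s)$ are comparable. Otherwise there is an induced path $a,u,v,b$ with $a,b\notin K$, and $s$ contradicts (Bull).

So $K$ is a chain. Let $v$ be its largest element, choose $u$ with $s\prec u\prec v$, and put
$$M=N[v]\setminus K,\qquad Z=\{z\notin N[v]: z\text{ has a neighbour in }M\}.$$
The nonempty sets $N[u]\setminus K$ and $N[v]\setminus N[u]$ partition $M$. Let $x$ be any vertex of the first and $y$ any vertex of the second.

1. *$M$ is a clique.* The vertices $x$ and $y$ are adjacent, since otherwise $\{s,u,x\}\subseteq N(v)\setminus N[y]$ contradicts (Dart). As $x,y$ were arbitrary, $M=N(v)\setminus N[s]$ is connected. Now apply (Dart).
2. *Every $z\in Z$ is adjacent to all of $M$.* Let $q\in M$ be a neighbour of $z$, and apply (Bull) to the path $s,v,q,z$. Every other vertex of $M$ is adjacent to $v$ and $q$ but not to $s$, so it is adjacent to $z$.
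3. *$Z$ is a clique.* By step 2, $Z\cup\{y\}$ is a connected subset of $N(x)\setminus N[u]$. Apply (Dart).
4. *$V(G)=K\cup M\cup Z$.* Otherwise some vertex $t$ outside this set has a neighbour $z$ in it. The choice of $v$ gives $z\notin K$, and the definition of $Z$ gives $z\notin M$. In particular $t$ is adjacent to neither $x$ nor $y$, and $z\in Z$. Then the path $u,x,z,t$ and the common neighbour $y$ contradict (Bull).

Thus $V(G)\setminus K=M\cup Z$ is a clique, and $G$ has type B. ∎

## 4. The lower bound

Fix a $D$-model of any graph. Define the *excess* of a vertex $v$ by
$$e(v)=\max\Bigl\{0,\ \max_{a,b\in N[v]}d(a,b)-D\Bigr\}.$$
Every vertex of $N[v]$ is within distance $D$ of $v$, so $0\le e(v)\le D$.

**Lemma 3.**

(a) *If $u\prec v$, then $e(v)\ge e(u)+1$.*

(b) *If $u\prec v$ and $u'\prec v$, then $e(v)\ge e(u)+e(u')+d(u,u')-D$.*

*Proof.* We first show:

$(*)$ For all vertices $u,y$ there is $x\in N[u]$ with $d(x,y)\ge d(u,y)+e(u)$.

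If $e(u)=0$, take $x=u$. Otherwise choose $a,b\in N[u]$ with $d(a,b)=D+e(u)$. Let $\bar u$ and $\bar y$ be the nodes of the $a$–$b$ path closest to $u$ and $y$. Name $a,b$ so that $a,\bar u,\bar y,b$ occur in this order, with coincidences allowed. Then
$$d(a,y)+d(b,u)=d(a,b)+d(u,\bar u)+d(\bar u,\bar y)+d(\bar y,y)\ \ge\ d(a,b)+d(u,y).\tag{1}$$
Since $d(b,u)\le D$, the vertex $x=a$ satisfies $(*)$.

For (a), apply $(*)$ to some $y\in N[v]\setminus N[u]$. We get $x,y\in N[v]$ with $d(x,y)\ge D+1+e(u)$.

For (b), apply $(*)$ twice. We get $x\in N[u]$, and then $x'\in N[u']$, with
$$d(x,x')\ge d(x,u')+e(u')\ge d(u,u')+e(u)+e(u').$$
Both $x$ and $x'$ lie in $N[v]$. ∎

## 5. The possible values of $D$

In this section $G$ is connected, twin-free and chordal.

### Types A and B

**Proposition 4.** *If $G$ has type A, then it has a $D$-model if and only if $D\ge2$.*

*Proof.* A triangle occupies three distinct nodes of a tree, so $D\ge2$ is necessary. Conversely, create a node for each vertex and each block, and join each block to each of its vertices by a path of length $\lfloor D/2\rfloor$. The result is a tree. Adjacent vertices are at distance $2\lfloor D/2\rfloor\le D$, and nonadjacent ones are at distance at least $4\lfloor D/2\rfloor>D$. ∎

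**Proposition 5.** *Let $s$ be a simplicial vertex of degree $r$ such that $Q=V(G)\setminus N[s]$ is a clique. Then $G$ has a $D$-model if and only if $D\ge r$.*

*Proof.* Two incomparable vertices of $N[s]$ would be the middle vertices of an induced four-vertex path with both ends in the clique $Q$, which is impossible. So $N[s]$ is a chain $s=a_0\prec a_1\prec\dots\prec a_r$. In any $D$-model, Lemma 3(a) gives $D\ge e(a_r)\ge r$.

Conversely, let $D\ge r$. For $b\in Q$, the non-neighbours of $b$ in $N[s]$ are $a_0,\dots,a_{j(b)-1}$ for some $1\le j(b)\le r+1$. On a path, place $a_i$ at position $i$ and $b$ at position $D+j(b)$. Distances within each of the two cliques are at most $r$, and $d(a_i,b)=D+j(b)-i$ is at most $D$ exactly when $i\ge j(b)$. ∎

### Type C

Let $G$ have type C. Any two vertices above a vertex $u$ in the order $\prec$ form a triangle with $u$, so they are comparable. Hence $\prec$ is the proper-descendant relation of a rooted forest on $V(G)$. Let $G_v$ be the subgraph induced by $v$ and its descendants.

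Call an edge with incomparable ends a *link*. Links are bridges. Both ends of a link $uv$ are roots, since $u\prec p$ would give a triangle $uvp$. Consequently:

* two vertices of $G_v$ are adjacent exactly when one is a descendant of the other;
* $G$ consists of the graphs $G_\rho$, for the roots $\rho$, together with the links, which form a tree on the roots.

We assign a weight $w(v)$ to each vertex, working upwards in the forest. If the children $v_1,\dots,v_t$ of $v$ have weights $w_1\ge\dots\ge w_t$, put
$$
w(v)=\begin{cases}
0&\text{if }t=0,\\
w_1+1&\text{if }t=1,\\
w_1+w_2+2&\text{if }t\ge3,\ w_1=w_2=w_3\text{ and }D\text{ is even},\\
w_1+w_2+1&\text{otherwise.}
\end{cases}\tag{2}
$$
The weights depend on $D$ only through its parity.

**Proposition 6.** *If $G$ has type C, then it has a $D$-model if and only if $D\ge\max_v w(v)$.*

*Proof of necessity.* Fix a $D$-model. Since $e(v)\le D$, it suffices to prove $e(v)\ge w(v)$, which we do by induction. This is trivial for $t=0$ and follows from Lemma 3(a) for $t=1$.

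Let $t\ge2$. The children are pairwise nonadjacent, so $d(v_1,v_2)\ge D+1$, and Lemma 3(b) gives $e(v)\ge w_1+w_2+1$. In the third case of (2), two of $v_1,v_2,v_3$ are at even distance, because trees are bipartite. As $D$ is even, that distance is at least $D+2$. Lemma 3(b), applied to this pair, gives $e(v)\ge w_1+w_2+2$.

*Proof of sufficiency.* Let $D\ge\max_v w(v)$. We prove the following by induction.

**Claim.** *For every vertex $v$ and every integer $L\ge(D+w(v))/2$, the graph $G_v$ has a $D$-model in which*

* *no other vertex is at the node of $v$, and*
* *some node, called the port, is at distance between $L-w(v)$ and $L$ from every vertex of $G_v$.*

If $v$ has no children, take a path of length $L$ from $v$ to the port. Otherwise write $w=w(v)$ and
$$D+w=2R+\varepsilon,\qquad R\in\mathbb Z,\quad \varepsilon\in\{0,1\}.$$
Then $R\ge w$ and $L\ge R+\varepsilon$. Since $w_i<w$, we also have $2R\ge D+w_i$. So the Claim applies to each child $v_i$ with $R$ in place of $L$. Combine the resulting models as follows, where a path of length zero is a single node.

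> Take a path of length $\varepsilon$ with ends $c$ and $c'$. Identify the port of $G_{v_1}$ with $c'$, and the ports of $G_{v_2},\dots,G_{v_t}$ with $c$. Place $v$ at the end of a new path of length $R-w$ from $c'$. Place the new port at the end of a new path of length $L-R-\varepsilon$ from $c$.

Distances within each $G_{v_i}$ are unchanged. Every proper descendant of $v$ is at distance between $R-w+1$ and $R+\varepsilon$ from each of $c$ and $c'$. Three checks remain.

*The vertex $v$.* It is at distance $R-w$ from $c'$, so no proper descendant shares its node. Its distance from each descendant is at most $(R-w)+(R+\varepsilon)=D$.

*The port.* We have $d(v,c)=R+\varepsilon-w$. So every vertex of $G_v$ is at distance between $R+\varepsilon-w$ and $R+\varepsilon$ from $c$, and hence between $L-w$ and $L$ from the port.

*Different children.* Let $x\in G_{v_i}$ and $y\in G_{v_j}$ with $i<j$. If $i=1$, then
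$$d(x,y)\ge(R-w_1)+\varepsilon+(R-w_2)=D+(w-w_1-w_2)>D.$$
If $i\ge2$, then
$$d(x,y)\ge(R-w_2)+(R-w_3)=D+(w-w_2-w_3)-\varepsilon.$$
This exceeds $D$ if $w-w_2-w_3\ge2$. Otherwise (2) forces $w-w_2-w_3=1$, $w_1=w_2=w_3$, and $D$ odd. Then $w=2w_1+1$ is odd too, so $\varepsilon=0$, and again $d(x,y)>D$. This proves the Claim.

Now apply the Claim to every root, with $L=D$. For each link, join the nodes of its two ends by a path of length $D$. The result is a tree. If there is no link, we are done. Otherwise $D\ge1$, because a simplicial vertex lies below its neighbours, so some weight is positive.

Let $x\in G_\rho$ and $y\in G_\sigma$, where $\rho\ne\sigma$ are roots joined by a path of $\ell\ge1$ links. Then
$$d(x,y)=d(x,\rho)+\ell D+d(\sigma,y).$$
This is at most $D$ exactly when $\ell=1$, $x=\rho$ and $y=\sigma$, that is, exactly when $xy$ is an edge. ∎

*Example.* The graph in Figure 1 of [3] has type C. Its largest weight is 2 for odd $D$ and 3 for even $D$. So the least possible $D$ is 3, and the optimal $k$ is 5, as stated there.

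## 6. Proof of Theorem 1

Keep one vertex from each class of twins. The resulting induced subgraph is twin-free. For each of its components $H$, compute two thresholds $\tau_0(H)$ and $\tau_1(H)$ as follows.

1. Find the blocks of $H$ and count their vertices and edges. If $H$ has type A, set $\tau_0=\tau_1=2$.
2. Otherwise find a simplicial vertex $s$. If $V(H)\setminus N[s]$ is a clique, which is again tested by counting edges, set $\tau_0=\tau_1=\deg s$.
3. Otherwise $H$ has type C, by Lemma 2. For $p\in\{0,1\}$, let $\tau_p$ be the largest weight given by (2) for $D\equiv p\pmod 2$.

By Propositions 4–6, $H$ has a $D$-model exactly when $D\ge\tau_{D\bmod2}(H)$. Find the least $D$ that satisfies this for all components, by taking the largest threshold for each parity. Build the $D$-models of the components, join them, restore the twins, and convert the result to a $(D+2)$-leaf root. By Section 2, this root is optimal.

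**Running time.** The twin reduction and steps 1 and 2 take linear time. In step 3, the links are exactly the bridges whose ends both have degree at least two. On every other edge, the end of smaller degree is the lower one in $\prec$. The parent of a non-root vertex is the vertex of least degree above it. So one scan of the edges yields the forest. Evaluating (2) requires only the three largest weights among the children of each vertex, so no sorting is needed.

Store each path in the constructions as one weighted edge.

* Proposition 4 uses one edge per vertex–block incidence.
* Proposition 5 needs a bucket sort of $N[s]$ by degree and the numbers $j(b)=r+1-|N(b)\cap N[s]|$.
* Proposition 6 invokes the Claim once per vertex, at a cost proportional to one plus its number of children, and adds one edge per link.

Contracting edges of length zero and performing the operations of Section 2 also take linear time. Finally, (2) shows by induction that $w(v)$ is at most the number of proper descendants of $v$, so all numbers involved are $O(n)$. The total time is $O(n+m)$. ∎

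Chordal cographs have no induced four-vertex path, so they are (bull, gem)-free. The argument therefore also proves the main theorem of [11]. For further background on leaf powers, see [10].
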